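# A strong law of likelihood for qualitative probability, and three conjectures of Mayo-Wilson and Saraf

Claude

*Autonomous unpublished manuscript*

## Abstract

Mayo-Wilson and Saraf proved qualitative versions of the weak law of likelihood and the likelihood principle, using existence assumptions that they conjectured to be provable. We strengthen these results to an exact criterion for when one observation supports a hypothesis at least as much as another. The criterion needs neither assumption, and applies to observations that are disjoint, nested, or joined by a mixture. We also prove their conjectured stopping rule principle and disprove both existence conjectures. Finally, we show that deciding support for unrestricted pairs of observations is coNP-complete.

## 1. Previous results and what is new

Mayo-Wilson and Saraf [MS] study agents who make only judgments of the form "A given B is at least as likely as C given D". The judgments obey axioms from [KLST] and need not have a numerical representation. They use two further assumptions and conjecture that both are derivable.

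- **Assumption 1.** Every nonempty set of hypotheses is the support of some agent who accepts the given likelihood order.
- **Assumption 2.** Any two experiments have a uniform mixture.

Their main results are as follows.

- An event favors one composite hypothesis over another exactly when it is possible under all their members and its likelihoods are ordered accordingly (their Theorem 1). Necessity uses Assumption 1.
- Two outcomes are posterior equivalent exactly when, in every mixture, some sufficient statistic identifies them (their Theorem 2). The proof uses both assumptions.
- The order of the unconditional likelihoods of two events does not determine which gives more support (their Theorem 3). They conclude that the strong law of likelihood has no qualitative analog.
- Deterministic, parameter-free stopping rules are irrelevant (their Theorem 6, using Assumption 2). Their Conjecture 1 extends this to all non-informative rules. The numerical case is due to Raiffa and Schlaifer [RS].

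A related preprint [M] gives a qualitative version of Birnbaum's theorem. We know of no earlier characterization of qualitative support, and no resolution of the three conjectures. We prove the following.

1. **A qualitative strong law of likelihood** (Theorem 1). One *conditional* likelihood replaces the likelihood ratio. The weak law and the likelihood principle are special cases.
2. **Conjecture 1 is true** (Theorem 2).
3. **Assumptions 1 and 2 are false in general.** No finite list of additional, numerically valid universal axioms implies either one (Theorem 3).
4. **Assumption 1 is NP-complete to decide, and unrestricted support is coNP-complete** (Theorem 4).

Kaplan and Fine [KF] found *unconditional* comparative orders with no joint order. A counterexample in the present setting must order all conditional expressions and satisfy the multiplication axioms. We build ours by breaking numerical ties, an idea used by Halpern [H] against theorems of Cox and Fine. The strategy for excluding finite universal axiomatizations goes back to Scott and Suppes [SS]. With numerical semantics, comparative conditional probability has an ∃ℝ-complete satisfiability problem [MII]. Theorem 4 instead quantifies over qualitative agents.

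## 2. Setting and statements

A **system** consists of a family of sets, called *blocks*, each with an algebra of events, some of which are declared *null*. It has a total preorder on the expressions $A|B$, where $A,B$ are events of one block and $B$ is non-null. Write $[A|B]$ for the equivalence class of $A|B$.

The axioms are those of [MS], with their numbering. They apply whenever the expressions are defined. Primed events may lie in a different block from unprimed ones.

- **A2.** Each block $X$ is non-null, and $A\subseteq X$ is null iff $[A|X]\le[\emptyset|X]$.
- **A3.** All $[B|B]$ are equal, and this value, written $1$, is the greatest.
- **A4.** $[A|B]=[A\cap B|B]$.
- **A5.** If $A\cap B=A'\cap B'=\emptyset$, $[A|C]\le[A'|C']$ and $[B|C]\le[B'|C']$, then $[A\cup B|C]\le[A'\cup B'|C']$.
- **A6.** Let $C\subseteq B\subseteq A$ and $C'\subseteq B'\subseteq A'$. Then $[C|A]\le[C'|A']$ if either
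  - (a) $[B|A]\le[C'|B']$ and $[C|B]\le[B'|A']$, or
  - (b) $[B|A]\le[B'|A']$ and $[C|B]\le[C'|B']$.

In A5 and A6 a strict premise gives a strict conclusion, provided in A6b that $C$ is non-null.

Fix a finite set $\Theta$ of hypotheses and a collection of experiments $e$ with outcome sets $\Omega^e$, which may be infinite. A **likelihood order** is a system with blocks $\{\theta\}\times\Omega^e$. We write its values as $L_\theta(E|F)$, and as $L_\theta(E)$ when $F=\Omega^e$. An event $E$ is *possible under $\theta$* if $\{\theta\}\times E$ is non-null.

An **agent** is a system with blocks $\Delta^e=\Theta\times\Omega^e$ that satisfies two more axioms. We identify subsets of $\Theta$ and of $\Omega^e$ with their cylinders in $\Delta^e$.

- **A0.** The agent agrees with the likelihood order on expressions conditioned on non-null events of the form $\{\theta\}\times F$.
- **A7.** $[\theta|\Delta^e]$ does not depend on $e$.

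The agent's *support* is its set of non-null hypotheses. The agent is *dogmatic* if its support is a singleton. Each $\theta$ has a dogmatic agent, obtained by applying $L_\theta$ to $\theta$-sections.

*Conditioning* an agent on a non-null $S\subseteq\Theta$ replaces $[A|B]$ by $[A|B\cap S]$. The result is again an agent (see §3). Fix a class $\mathcal B$ of agents closed under conditioning, such as the class $\mathcal U$ of all agents. A hypothesis is *live* if it lies in the support of some agent in $\mathcal B$. Two hypotheses are *compatible* if both lie in the support of one agent in $\mathcal B$.

Let $H_1,H_2\subseteq\Theta$ be disjoint and nonempty, and put $H=H_1\cup H_2$. Following [MS], $E$ **supports** $H_1$ over $H_2$ at least as much as $F$, written $E\succeq_{H_1,H_2}F$, if the following holds. For every agent in $\mathcal B$ with $F\cap H$ non-null, $E\cap H$ is non-null and
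$$[H_1|E\cap H]\ge[H_1|F\cap H].\tag{1}$$
*Favoring* is the case $F=\Omega^e$. The events $E,F$ are **posterior equivalent** if, for every agent in $\mathcal B$, either both are null, or both are non-null and $[S|E]=[S|F]$ for all $S\subseteq\Theta$.

A **mixture** of $e$ and $f$ is an experiment containing disjoint copies of $\Omega^e$ and $\Omega^f$, with two properties for each copy $G$. First, $L_\theta(G)$ is independent of $\theta$, and $G$ is possible. Second, $L_\theta(E^*|G)=L_\theta(E)$, where $E^*\subseteq G$ is the copy of $E$.

Call $E,F$ **linked** if they are disjoint or nested events of one experiment, or if their experiments have a mixture. In the latter case, replace them by their disjoint copies in any one mixture. Put
$$K=\begin{cases}E\setminus F&\text{if }F\subsetneq E,\\ E&\text{otherwise,}\end{cases}
\qquad \rho(\theta)=L_\theta(K\mid E\cup F).$$
Distinct outcomes of one experiment are always linked. Under Assumption 2, every pair of events is linked.

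**Theorem 1 (strong law of likelihood).**

(a) For arbitrary $E,F$, we have $E\succeq_{H_1,H_2}F$ iff $E\succeq_{\theta_1,\theta_2}F$ for all $\theta_1\in H_1$ and $\theta_2\in H_2$.

(b) For linked $E,F$, we have $E\succeq_{H_1,H_2}F$ iff both of the following hold:

- (i) $E$ is possible under every live $\theta\in H$ under which $F$ is possible;
- (ii) $\rho(\theta_1)\ge\rho(\theta_2)$ for all compatible $\theta_1\in H_1$, $\theta_2\in H_2$ under both of which $E$ is possible.

In that case, for an agent in $\mathcal B$ with $F\cap H$ non-null, (1) is strict iff its support contains a pair for which (ii) is strict.

(c) Linked $E,F$ are posterior equivalent iff they are possible under the same live hypotheses and $\rho(\theta)=\rho(\eta)$ for all compatible $\theta,\eta$ under which they are possible.

For $F=\Omega^e$ we have $\rho(\theta)=L_\theta(E)$. So (b) gives Theorem 1 of [MS] when $\mathcal B=\mathcal U$ and all pairs are compatible.

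For two outcomes, constancy of $\rho$ says that the statistic merging just their two copies is sufficient. This is the statistic in Birnbaum's argument [B]. Thus (c) sharpens Theorem 2 of [MS] to a test of one statistic in one mixture. There is no conflict with their Theorem 3, which concerns unconditional likelihoods.

Next let $\Theta=\Phi\times\Psi$, where $\psi\in\Psi$ is a nuisance parameter. For a given agent, the parameters are *independent given $G$* if $[\varphi|G\cap\psi]=[\varphi|G]$ whenever $G\cap\psi$ is non-null. They are *a priori independent* if this holds for $G=\Delta^e$.

A pair of events $G\supseteq G'$ of an experiment is a *$\Phi$-step with likelihood $a$* if $L_{\varphi,\psi}(G'|G)=a(\varphi)$ whenever the left side is defined. Define $\Psi$-steps symmetrically. A *history* is a chain $\Omega^e=E_0\supseteq\dots\supseteq E_n$ in which each step is designated as a $\Phi$-step or a $\Psi$-step.

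**Theorem 2 (stopping rules).** Take two histories, possibly in different experiments, ending in $E$ and $F$. Suppose that their $\Phi$-steps, listed in order, have the same likelihoods. For every agent with a priori independent parameters and with $E,F$ non-null,
$$[S\times\Psi\mid E]=[S\times\Psi\mid F]\qquad\text{for all }S\subseteq\Phi.$$
If all $\Psi$-steps have everywhere nonzero likelihoods, then for every agent with a priori independent parameters, $E$ is null iff $F$ is null. In particular, Conjecture 1 of [MS] holds.

**Theorem 3 (priors and mixtures need not exist).**

(a) There is a likelihood order with two hypotheses and one five-outcome experiment for which every agent is dogmatic.

(b) For every $\Theta$ there is a likelihood order with two five-outcome experiments that have no mixture, uniform or otherwise, in any likelihood order extending it.

(c) For every $N$ there are finite examples as in (a) and (b), with more outcomes, in which any $N$ comparisons are simultaneously realized by strictly positive probability distributions.

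Consequently, no finite list of universal axioms valid for numerical likelihoods implies Assumption 1 or Assumption 2. Here a *universal axiom* asserts a fixed Boolean combination of comparisons and set-theoretic relations for all choices of hypotheses, experiments and events.

**Theorem 4 (complexity).** Let $\Theta=\{1,2\}$. The input is a complete table of a likelihood order on finitely many three-outcome experiments.

(a) Deciding whether Assumption 1 holds is NP-complete.

(b) For $\mathcal B=\mathcal U$, deciding whether $E\succeq_{1,2}F$ for two given outcomes is coNP-complete. It remains coNP-hard for orders that are induced by probability distributions and satisfy Assumption 1.

Theorem 3 shows that "compatible" cannot be deleted from Theorem 1. Theorem 4 shows that, unless P = NP, no polynomial-time criterion extends Theorem 1(b) to unlinked pairs, even when all hypotheses are compatible.

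## 3. The qualitative calculus

Write $\operatorname{cmp}(x,y)=1,0,-1$ according as $x>y$, $x=y$ or $x<y$. Axioms A3 and A5 give the following principle.

**(P)** For finite partitions $G=\bigsqcup G_i$ and $G'=\bigsqcup G_i'$ of non-null events, with empty cells allowed, the signs $\operatorname{cmp}([G_i|G],[G_i'|G'])$ are either all zero or include both $1$ and $-1$.

Hence complementation reverses comparisons, and $[\emptyset|B]$ is the least value, written $0$. By A5, $[A|B]$ is monotone in $A$. Null events are therefore closed under subsets and, again by A5, under finite unions.

Parts (a), (c), (d) and (e) below are versions of lemmas in [MS]. We include proofs to make the treatment of null events explicit.

**Lemma 1.** The following hold in any system, whenever the displayed conditioning events are non-null.

(a) $[A|B]=0$ iff $A\cap B$ is null.

(b) For chains as in A6, $[C|A]\ge[C'|A']$ and $[B|A]\le[B'|A']$ imply $[C|B]\ge[C'|B']$.

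(c) $\operatorname{cmp}([E|H\cap G],[E|G])=\operatorname{cmp}([H|E\cap G],[H|G])$.

(d) Let $G=\bigsqcup G_i$ be a finite partition. If the values $[E|G_i]$ on the non-null cells coincide, then $[E|G]$ equals them. Otherwise it lies strictly between their minimum and maximum.

(e) For partitions as in (P), suppose $[G_i|G]=[G_i'|G']$ for all $i$, and $[E|G_i]=[E'|G_i']$ for all non-null cells. Then $[E|G]=[E'|G']$. If this value is nonzero, then $[G_i|E\cap G]=[G_i'|E'\cap G']$ for all $i$.

(f) Let $A,B\subseteq G$ be disjoint and $A',B'\subseteq G'$ be disjoint, with $A$ and $B'$ non-null. If $[A|G]\ge[A'|G']$ and $[B|G]\le[B'|G']$, then $[A|A\cup B]\ge[A'|A'\cup B']$. The conclusion is strict if either premise is.

(g) Let $A_1,\dots,A_n$ be disjoint non-null events, and likewise $A_1',\dots,A_n'$. If $[A_i|A_i\cup A_{i+1}]\le[A_i'|A_i'\cup A_{i+1}']$ for all $i$ modulo $n$, then all these inequalities are equalities.

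*Proof.* (a) We may assume $A\subseteq B$. Let $X$ be the block. If $[A|B]=0$, apply A6b to $A\subseteq B\subseteq X$ and $\emptyset\subseteq B\subseteq X$ to see that $A$ is null.

Conversely, let $A$ be null. By A5, $[B\setminus A|X]=[B|X]$, so $B\setminus A$ is non-null. If $[A|B]>0$, then $[B\setminus A|B]<1$. Applying A6b to $B\setminus A\subseteq B\subseteq X$ and $B\subseteq B\subseteq X$ gives $[B\setminus A|X]<[B|X]$, a contradiction.

(b) Suppose $[C|B]<[C'|B']$. Then $C'$ is non-null. So $[C|A]<[C'|A']$, by (a) if $C$ is null and by A6b otherwise. This contradicts the hypothesis.

(c) Put $C=E\cap H\cap G$. If the signs differed, A6a applied to the chains $C\subseteq E\cap G\subseteq G$ and $C\subseteq H\cap G\subseteq G$, in one order or the other, would give $[C|G]<[C|G]$.

(d) If $E\cap G$ is null, all the values are $0$. Otherwise (c) gives
$$\operatorname{cmp}([E|G_i],[E|G])=\operatorname{cmp}([G_i|E\cap G],[G_i|G])$$
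for non-null cells. For null cells the right side is zero. Now apply (P).

(e) By A6b, or by (a) for null cells, $[E\cap G_i|G]=[E'\cap G_i'|G']$. Sum using A5, then apply (b) in both directions.

(f) Put $S=A\cup B$ and $S'=A'\cup B'$. If $[S|G]\le[S'|G']$, then (b) gives $[A|S]\ge[A'|S']$. Otherwise (b) gives $[B'|S']\ge[B|S]$, which is equivalent.

Suppose equality holds. Then also $[B|S]=[B'|S']$, and all four events are non-null by (a). By A6b, both $\operatorname{cmp}([A|G],[A'|G'])$ and $\operatorname{cmp}([B|G],[B'|G'])$ equal $\operatorname{cmp}([S|G],[S'|G'])$. So both premises are equalities.

(g) Let $G,G'$ be the two unions, and consider the signs $\operatorname{cmp}([A_i|G],[A_i'|G'])$. If all are zero, apply (f) in both directions. Otherwise, by (P), some sign $1$ is cyclically followed by a sign at most $0$. There (f) contradicts the hypothesis. ∎

We can now check that conditioning an agent on $S$ gives an agent. Declare $A$ null when $A\cap S$ was null. Then A2 follows from (a), and A3–A6 follow by intersecting all events with $S$. Axiom A0 is unaffected, and A7 follows from A5 and (b).

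Also, by A0 and (a), $E\cap S$ is non-null for an agent iff $E$ is possible under some member of $S$ in its support.

**Lemma 2.** In any system, let $E,F$ be disjoint or nested, let $W=E\cup F$, and define $K$ as in §2. Let $H_1,H_2$ be disjoint events with union $H$. If the four conditioning events below are non-null, then
$$\operatorname{cmp}([H_1|E\cap H],[H_1|F\cap H])=\operatorname{cmp}([K|W\cap H_1],[K|W\cap H_2]).$$

*Proof.* Let $\sigma$ be the right side and put $G=W\cap H$. By Lemma 1(d), $\operatorname{cmp}([K|G\cap H_1],[K|G])=\sigma$. Apply Lemma 1(c) to $K$ and to its complement. This gives
$$\operatorname{cmp}([H_1|G\cap K],[H_1|G])=\sigma,\qquad
\operatorname{cmp}([H_1|G],[H_1|G\setminus K])=\sigma,$$
each whenever it is defined.

The pair $(E\cap H,F\cap H)$ is $(G\cap K,G\setminus K)$ if $E,F$ are disjoint. It is $(G\cap K,G)$ if $E\subseteq F$, and $(G,G\setminus K)$ if $F\subsetneq E$. In each case the claim follows. ∎

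## 4. Proof of Theorem 1

**(a)** Necessity follows by conditioning on $\{\theta_1,\theta_2\}$.

For sufficiency, take an agent in $\mathcal B$ with $F\cap H$ non-null. Then $F\cap\theta$ is non-null for some $\theta\in H$. Applying the hypothesis to the agent conditioned on $\theta$ shows that $E\cap\theta$ is non-null. Hence so is $E\cap H$.

If (1) fails, then A5 and complementation give $\theta_1\in H_1$ and $\theta_2\in H_2$ with
$$[\theta_1|F\cap H]>[\theta_1|E\cap H],\qquad[\theta_2|F\cap H]<[\theta_2|E\cap H].$$
Lemma 1(f) yields $[\theta_1|F\cap\{\theta_1,\theta_2\}]>[\theta_1|E\cap\{\theta_1,\theta_2\}]$. This contradicts $E\succeq_{\theta_1,\theta_2}F$.

**Passing to a mixture.** Let $G$ be the copy of $\Omega^e$ in a mixture $m$, and take any agent. The values $[G|\theta]$ are equal and nonzero on its support. Lemma 1(d), Lemma 1(c) and A7 give
$$[\theta|G]=[\theta|\Delta^m]=[\theta|\Delta^e].$$
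Apply Lemma 1(e) to the partitions of $G$ and $\Delta^e$ by $\theta$. It shows that $E$ and $E^*$ are null together, and otherwise have the same posteriors. This applies also to conditioned and dogmatic agents. So in (b) and (c) we may assume that $E,F$ are disjoint or nested. Put $W=E\cup F$.

**(b)** Suppose $E\succeq_{H_1,H_2}F$. Conditioning on a live $\theta$ gives (i).

Take a pair as in (ii). If $F$ is impossible under both hypotheses, both values of $\rho$ are $1$, since $W\setminus K\subseteq F$. Otherwise take an agent in $\mathcal B$ whose support contains both, and condition it on the pair. Lemma 2 and A0 give $\rho(\theta_1)\ge\rho(\theta_2)$.

Conversely, assume (i) and (ii), and take an agent in $\mathcal B$ with $F\cap H$ non-null. By (i), $E\cap H$ is non-null. Let $S_j$ consist of the members of $H_j$ that lie in the agent's support and under which $E$ is possible. By (i), these are exactly the $\theta\in H_j$ with $W\cap\theta$ non-null.

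If $S_1$ or $S_2$ is empty, the two sides of (1) are both $0$ or both $1$. Otherwise Lemma 1(d), A0 and (ii) give
$$[K|W\cap H_1]\ \ge\ \min_{\theta\in S_1}[K|W\cap\theta]\ \ge\ \max_{\theta\in S_2}[K|W\cap\theta]\ \ge\ [K|W\cap H_2].$$
By Lemma 1(d), equality holds throughout iff $\rho$ is constant on $S_1\cup S_2$. Lemma 2 now gives (1) and the strictness claim.

**(c)** For necessity, condition on a live hypothesis to get the first condition. Then condition on a compatible pair and use Lemma 2 to get the second.

For sufficiency, the first condition makes $E$ and $F$ null together. For $\emptyset\ne S\subsetneq\Theta$, apply (b) and its strictness claim with $H_1=S$ and $H_2=\Theta\setminus S$. ∎

## 5. Proof of Theorem 2

Fix the agent. A priori independence does not depend on the experiment, by A7, A5 and Lemma 1(b). Independence given $G$ is symmetric in the two parameters, by Lemma 1(a) and (c).

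Suppose the parameters are independent given $G$, and let $G\supseteq G'$ be a $\Phi$-step with $G'$ non-null. By A0 and Lemma 1(d),
$$[G'|G\cap\varphi]=[G'|G\cap\varphi\cap\psi]\tag{2}$$
for every non-null cell $G\cap\varphi\cap\psi$.

For each non-null $G\cap\psi$, partition both $G\cap\psi$ and $G$ by $\varphi$. Independence and (2) are exactly the hypotheses of Lemma 1(e). Hence
$$[G'|G\cap\psi]=[G'|G],\qquad[\varphi|G'\cap\psi]=[\varphi|G'].$$
The second equation says that the parameters are independent given $G'$. The first, with Lemma 1(c), gives $[\psi|G']=[\psi|G]$. That equality also holds when $G\cap\psi$ is null, since both sides are then $0$.

By symmetry, a $\Psi$-step preserves independence and leaves every $[\varphi|\cdot]$ unchanged. In particular, independence holds along both histories.

We now induct on the number of $\Phi$-steps taken. Initially the values $[\varphi|\cdot]$ agree in the two histories, by A7 and A5. The $\Psi$-steps do not alter them. At corresponding $\Phi$-steps, the values (2) agree by A0. Lemma 1(e) then shows that the values $[G'|G]$ agree, and that the new values $[\varphi|G']$ agree. At the end, sum over $\varphi\in S$ using A5.

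A $\Psi$-step with nonzero likelihoods preserves non-nullity, by Lemma 1(d). If all $\Psi$-steps are of this kind, the same induction shows that the histories can become null only at corresponding $\Phi$-steps, and then together.

Finally we deduce Conjecture 1. Let $\sigma$ be a sequence of $n$ observations common to two sequential experiments. Let $S_k$ be the event that the first $k$ observations agree with $\sigma$. Let $T_k$ be the event that more than $k$ observations are made. In each experiment consider
$$S_0\supseteq S_0\cap T_0\supseteq S_1\supseteq S_1\cap T_1\supseteq\dots\supseteq S_n.$$
The conjecture assumes that the experiments differ only in non-informative stopping rules. By the definitions in [MS], each $S_k\supseteq S_k\cap T_k$ is then a $\Psi$-step. Each $S_k\cap T_k\supseteq S_{k+1}$ is a $\Phi$-step with the same likelihood in both experiments.

So the posteriors on $\Phi$ given $S_n$ agree, which is the conjecture. Appending the $\Psi$-step $S_n\supseteq S_n\setminus T_n$ gives the same conclusion for the completed outcome. ∎

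## 6. Proof of Theorem 3

### Breaking numerical ties

Take finite blocks. Give each point a positive weight in an ordered field $k(z_1,\dots,z_d)$ of rational functions, each weight being a linear form in the $z_i$ over $k$. Extend the weights additively to events. For $A\subseteq B\ne\emptyset$, put $r(A|B)=w(A)/w(B)$. Call $A|B$ *proper* if $\emptyset\ne A\ne B$.

A *tie-breaker* is a function $s$ with values in the field that vanishes on improper expressions and satisfies $s(B\setminus A|B)=-s(A|B)$. Order expressions lexicographically by $(r,s)$, extend by A4, and declare only $\emptyset$ null.

In A5 we may intersect all events with their conditioning event. Call an instance of A5 or A6 *critical* if all six of its expressions are proper and each premise compares equal ratios. Its conclusion then also compares equal ratios. On each side, its events split the largest event into three nonempty parts.

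Unique factorization gives, for nonzero linear forms,
$$f/g=f'/g'\notin k\quad\Longrightarrow\quad(f',g')=(cf,cg)\text{ for some }c\in k.\tag{3}$$

**Lemma 3.**

(a) The order is a system if all critical instances hold.

(b) A critical instance with no ratio in $k$ is an instance of A5 or A6b. Moreover, for a single $c\in k$, each primed event has $c$ times the weight of its unprimed counterpart.

*Proof.* (a) Axioms A2–A4 are immediate. Consider an instance of A5 or A6 whose premises hold. If $C'=\emptyset$ in A6, it must be an instance of A6b with $C=\emptyset$, and it holds. In all other cases, a strict inequality of ratios in a premise gives one in the conclusion.

So suppose both premises compare equal ratios. If a premise has ratio $0$ in A5, or ratio $1$ in A6, it is an equality and the conclusion repeats the other premise. If the conclusion of A5 has ratio $1$, antisymmetry of $s$ makes both premises equalities. Every remaining instance is critical.

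(b) In A6a, (3) would make both $w(A)$ and $w(C)$ multiples of $w(B')$ over $k$. Then $r(C|A)\in k$, which is excluded. In A5 and A6b the two premises share an event on each side, so the constants given by (3) coincide. ∎

### The construction

Let $\Omega$ be finite and let $\delta:\Omega\to\mathbb Q$, extended additively to sets. Call a nonempty set $A$ *balanced* if $\delta(A)=0$. Suppose that

- no three balanced sets are pairwise disjoint;
- $A_1,\dots,A_n$ are distinct balanced sets, $n\ge3$, and $A_i\cap A_{i+1}=\emptyset$ for all $i$ modulo $n$.

Take two blocks, both copies of $\Omega$, with weights
$$w_1(\omega)=x_\omega,\qquad w_2(\omega)=x_\omega+\delta(\omega)t.$$
Here $k=\mathbb Q$, and the $x_\omega$ and $t$ are algebraically independent reals that make all weights positive.

Within each block the weights are linearly independent, so no proper ratio is rational. Apply (3) and compare coefficients of the $x_\omega$. This shows that two distinct proper expressions have equal ratios exactly when they are the two copies of one $A|B$ with $A,B$ balanced.

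A critical instance therefore has identical sides, since otherwise its three parts would be disjoint balanced sets. By Lemma 3, *every* tie-breaker gives a system.

In block 1 put $s(A_i|A_i\cup A_{i+1})=1$ and $s(A_{i+1}|A_i\cup A_{i+1})=-1$. Put $s=0$ elsewhere. With subscripts denoting blocks,
$$[A_i|A_i\cup A_{i+1}]_1>[A_i|A_i\cup A_{i+1}]_2\qquad\text{for all }i.\tag{4}$$

**Claim.** No system has a block containing disjoint copies $G_1,G_2$ of $\Omega$ in which all points are non-null and (4) holds.

To see this, let $E_i$ be the union of the two copies of $A_i$. Apply Lemma 2 to $E_i,E_{i+1}$ and $G_1,G_2$. By (4), $[G_1|E_i]>[G_1|E_{i+1}]$ for every $i$ modulo $n$. This contradicts transitivity.

**(a)** Let $\Omega=\{a,b,c,1,2\}$, with $\delta=1$ on letters and $\delta=-1$ on digits. Every balanced set contains a digit, so no three are disjoint. Use the cycle
$$\{a,1\},\ \{b,2\},\ \{c,1\},\ \{a,2\},\ \{b,1\},\ \{c,2\}.$$
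Regard the blocks as two hypotheses in one experiment. By A0, an agent with both hypotheses in its support would contradict the Claim.

**(b)** Let experiment $e$ have a copy of block 1 under every hypothesis, and let $f$ have a copy of block 2. Duplicating blocks preserves the axioms. In a mixture, Lemma 1(b) gives $L_\theta(A^*|B^*)=L_\theta(A|B)$ for $A\subseteq B\neq\emptyset$. So any block of the mixture would contradict the Claim.

**(c)** Choose $n>\max(N,3)$. Let $\Omega$ consist of the points $1,\dots,n$ and the unordered pairs of distinct indices that are nonadjacent in the $n$-cycle. Let $A_i$ consist of $i$ and all such pairs containing $i$.

Choose a rational $\delta$ that vanishes on the span of the indicators of the $A_i$, and on no indicator outside that span. This only requires avoiding finitely many proper subspaces of the annihilator of the span.

If $\sum c_i1_{A_i}$ is an indicator, then each $c_i$ is $0$ or $1$, and $c_i+c_j\le1$ for nonadjacent $i,j$. So the balanced sets are exactly the $A_i$ and the $A_i\cup A_{i+1}$. Three disjoint balanced sets would have a balanced union containing at least three of $1,\dots,n$, which is impossible. Hence the construction and the proofs of (a) and (b) apply.

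Each nontrivial numerical tie belongs to one edge $\{i,i+1\}$ of the cycle. Any $N$ comparisons therefore involve no tie belonging to some edge. After renumbering, let that edge be $\{n,1\}$. In block 1, add $\varepsilon(n-i)w_1(A_i)$ to the weight of the point $i$. This multiplies $w_1(A_i)$ by $1+\varepsilon(n-i)$, so it realizes (4) for all $i<n$. For small $\varepsilon>0$ it preserves every strict inequality of ratios. Normalizing the weights gives the required distributions.

Finally, a violation of a universal axiom containing at most $N$ comparisons would give a numerical violation with the same events. So for large $N$ these examples satisfy any given finite list of numerically valid universal axioms. ∎

**Remark.** In example (a), any two outcomes are $\mathcal U$-posterior equivalent, and each outcome weakly favors each hypothesis over the other. Yet no singleton is balanced. So every outcome has unequal likelihoods, and no sufficient statistic identifies two outcomes. Without Assumption 1, the necessity half of Theorem 1 of [MS] therefore fails, even for simple hypotheses. So does the single-experiment form of their Theorem 2.

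## 7. Proof of Theorem 4

An agent is a ranking of polynomially many expressions, and its axioms can be checked in polynomial time. With two hypotheses, Assumption 1 says exactly that a non-dogmatic agent exists. This gives membership in NP for (a) and in coNP for (b).

For hardness we reduce from 3-SAT. Let $\Gamma$ be a nonempty set of clauses, each with three distinct variables. Add a new variable $z$ and append it to every clause. The *extended clauses* have the form $C=(\ell_1,\ell_2,\ell_3,\ell_4)$ with $\ell_4=z$.

### The experiments

Let $k=\mathbb Q(\mu_x)$, with one indeterminate for each variable $x$, including $z$. Put $\mu_{\neg x}=\mu_x^{-1}$. A *family* $R$ is a variable or an extended clause. Adjoin indeterminates $p_{R,1},p_{R,2}$ for each family, and finally $t_1,t_2$. Order the field by making each indeterminate exceed all rational functions of the earlier ones.

A *label* is a pair $u=(m,R)$, where $m$ is a Laurent monomial in the $\mu_x$. Its weight under hypothesis $i$ is $w_i(u)=mp_{R,i}$. We use the labels
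$$v_x^-=v_{\neg x}^+=(1,x),\qquad v_x^+=v_{\neg x}^-=(\mu_x,x),\qquad u_{C,j}=(\mu_{\ell_1}\cdots\mu_{\ell_j},C)\quad(0\le j\le4).$$

The experiment $e(u,v)$ has outcomes $u,v,*$. Their weights under hypothesis $i$ are $w_i(u)$, $w_i(v)$ and $t_i-w_i(u)-w_i(v)$. For each $C$ we include

- the *twin links* $e^-_{C,j}=e(u_{C,j-1},v_{\ell_j}^-)$ and $e^+_{C,j}=e(u_{C,j},v_{\ell_j}^+)$, for $1\le j\le4$;
- the *anchor* $e(u_{C,0},u_{C,4})$.

For part (a) only, we also include the anchor $e(v_z^-,v_z^+)$.

Call an event *inner* if it avoids $*$. Each inner event of $e^+_{C,j}$ has $\mu_{\ell_j}$ times the weight of the corresponding event of $e^-_{C,j}$.

### Which tie-breakers give systems

The following analysis covers the six-point blocks $\Delta^e$, and hence also their three-point likelihood blocks.

In a link, the six weights are linearly independent over $k$. So no proper ratio lies in $k$, and by (3) distinct proper expressions have distinct ratios.

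In an anchor, let $\lambda$ be the second monomial divided by the first. A proper ratio in $k$ requires two disjoint nonempty events with proportional weights. Neither can involve a $t_i$, since only one point does. They must therefore divide the outcomes $u,v$ between them in the same way under each hypothesis that they meet. So the ratio is $1/(1+\lambda)$ or $\lambda/(1+\lambda)$.

Different anchors have values of $\lambda$ that are neither equal nor reciprocal, because the clauses are distinct and $\mu_z$ always has exponent $1$. Thus no proper ratio in $k$ is shared by two experiments.

Lemma 3(b) therefore applies to every critical instance between different experiments. Suppose its constant $c$ is not $1$. The coefficients of the $t_i$ are $0$ or $1$, so all its events are inner. The largest event on each side has at least three points, so it meets both labelled outcomes. The two experiments thus involve the same families. Each family has at most one anchor, so the experiments are twin links, and the events correspond.

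Consequently, a tie-breaker gives a system if it satisfies these conditions:

- **(S1)** Within each anchor, equal ratios have equal $s$.
- **(S2)** $s(A|B)$ depends only on $(w(A),w(B))$.
- **(S3)** The critical instances of A5 and A6b between corresponding inner events of twin links hold.

Indeed, under (S1) and (S2), every other critical instance consists of three equalities.

### The likelihood order

In each $e^+_{C,j}=e(u,v)$, under hypothesis 1, put $s(u|\{u,v\})=-1$ and $s(v|\{u,v\})=1$. Call these expressions *exceptional*. Put $s=0$ elsewhere.

Condition (S1) is trivial. Condition (S2) holds because an inner weight involving two families determines its link and its event. Condition (S3) is vacuous, since a likelihood block has only two inner points. So we have a likelihood order.

Each comparison involves boundedly many indeterminates and bounded degrees. The table of the order is therefore computable in polynomial time.

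### From agents to assignments

Take a non-dogmatic agent. By A0, A7 and Lemma 1(e), the posterior $y(u)=[\theta{=}1\mid u]$ depends only on the label $u$, and not on the experiment containing it. By Lemma 2, the two labels of an anchor have equal $y$.

Call a literal $\ell$ *rising* if $y(v_\ell^+)>y(v_\ell^-)$. A literal and its negation cannot both be rising. We claim that
$$\ell_j\text{ not rising}\quad\Longrightarrow\quad y(u_{C,j})<y(u_{C,j-1}).\tag{5}$$

Suppose (5) fails. Compare $e^+_{C,j}$ with $e^-_{C,j}$ around the cycle of points $(1,u),(1,v),(2,v),(2,u)$, as in Lemma 1(g). The four comparisons are:

1. $<$, by the tie-breaker;
2. $\le$, since $\ell_j$ is not rising;
3. $=$, by the likelihood order under hypothesis 2;
4. $\le$, by complementing $y(u_{C,j})\ge y(u_{C,j-1})$.

This contradicts Lemma 1(g), and proves (5).

Since $y(u_{C,0})=y(u_{C,4})$, every extended clause contains a rising literal. Hence **if $z$ is not rising, then $\Gamma$ is satisfiable.**

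### From assignments to agents

Take an assignment satisfying the extended clauses, with $z$ false in part (a). We give each label a height $h$.

Put $h(v_x^-)=0$. Put $h(v_x^+)=1$ if $x$ is true and $h(v_x^+)=-1$ if $x$ is false, except that $h(v_z^+)=0$ in part (a).

In each clause choose a true literal. Put $h(u_{C,0})=0$, and let
$$a_{C,j}=h(u_{C,j})-h(u_{C,j-1})$$
be $3$ at the chosen literal and $-1$ at the other three. The two labels of every anchor then have equal height.

Let $b_{C,j}$ be $4$, $0$ or $-\tfrac12$ according as $h(v^+_{\ell_j})-h(v^-_{\ell_j})$ is positive, zero or negative. In all cases $a_{C,j}<b_{C,j}$.

In $e^+_{C,j}=e(u,v)$, multiply the weights of $(1,u)$ and $(1,v)$ by $1+a_{C,j}\varepsilon$ and $1+b_{C,j}\varepsilon$ respectively. For inner $A\subseteq B$, let $D(A|B)$ be the formal derivative of the resulting ratio at $\varepsilon=0$.

Keep the original ratios $r$, and define a tie-breaker on the blocks $\Delta^e$ as follows.

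1. Suppose $B=\Theta\times\{u\}$ for a label $u$, or $B=\Theta\times\{u,v\}$ in an anchor $e(u,v)$. Give the hypothesis-1 half of $B$ the value $h(u)$, and the other half $-h(u)$.
2. If $B$ is an inner event of some $e^+_{C,j}$ meeting both labelled outcomes, put $s(A|B)=D(A|B)$.
3. Otherwise put $s=0$.

By (3), rule 1 covers exactly the expressions with a ratio $p_{R,i}/(p_{R,1}+p_{R,2})$. This gives (S1). In rule 1, $w(B)$ determines the label or the anchor. In rule 2, it determines the link and the event. This gives (S2).

Consider corresponding proper inner expressions in twin links. The value of $s$ in $e^+$ minus its value in $e^-$ has the sign of $D$. This is immediate under rule 2, and follows from the choice of $a_{C,j}$ and $b_{C,j}$ under rule 1. Now $D$ is additive in its first argument, and for $Z\subseteq Y\subseteq X$,
$$D(Z|X)=r(Z|Y)D(Y|X)+r(Y|X)D(Z|Y).$$
The ratios in a critical instance are positive, so these identities give (S3). Hence we have a system.

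It satisfies A7, since $[\theta{=}i\mid\Delta^e]$ is always $(t_i/(t_1+t_2),0)$.

For A0, note that on likelihood blocks $s$ vanishes except on the exceptional expressions. There it has the prescribed signs, because $a_{C,j}<b_{C,j}$. By (3), an exceptional expression shares its ratio only with its twin, so the magnitude of $s$ does not matter.

We have constructed a non-dogmatic agent. For this agent, $y(v_z^+)$ and $y(v_z^-)$ are ordered as their heights are.

### Conclusion

**(a)** The extra anchor prevents $z$ from rising. By the last two subsections, a non-dogmatic agent exists iff $\Gamma$ is satisfiable.

**(b)** Let $E,F$ be outcomes labelled $v_z^+,v_z^-$. Setting $z$ true always gives a non-dogmatic agent, so Assumption 1 holds.

If $\Gamma$ is unsatisfiable, $z$ is rising for every non-dogmatic agent, and dogmatic agents give equality in (1). Thus $E\succeq_{1,2}F$. If $\Gamma$ is satisfiable, a satisfying assignment with $z$ false gives an agent violating (1).

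It remains to realize the likelihood order of part (b) numerically. Substitute sufficiently rapidly increasing reals for the indeterminates, preserving positivity and the finitely many comparisons of ratios. By (3) and the analysis above, ties between distinct proper likelihood expressions are of three kinds:

- ties with identical numerator and denominator weights;
- ties between inner expressions of one anchor;
- ties between corresponding inner expressions of twin links.

Put $g(v_z^+)=4$ and $g(u_{C,j})=-j$ for $j\le3$. Put $g=0$ on all other labels. Multiply each $w_1(u)$ by $1+\varepsilon g(u)$, adjusting the weight of $*$ to keep the total $t_1$.

Ties of the first kind persist, since a weight determines the labels occurring in it. Ties of the second kind persist, since $g(u_{C,0})=g(u_{C,4})$. Twin ties under hypothesis 2 are untouched. Under hypothesis 1, the odds of $u$ to $v$ in $e^+_{C,j}$ become $1-\varepsilon+O(\varepsilon^2)$ times those in $e^-_{C,j}$.

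So for small $\varepsilon>0$, the normalized weights induce exactly our likelihood order. ∎

## References

[B] A. Birnbaum, On the foundations of statistical inference, *J. Amer. Statist. Assoc.* 57 (1962), 269–306.

[H] J. Y. Halpern, A counterexample to theorems of Cox and Fine, *J. Artificial Intelligence Res.* 10 (1999), 67–85.

[KF] M. Kaplan and T. L. Fine, Joint orders in comparative probability, *Ann. Probab.* 5 (1977), 161–179.

[KLST] D. H. Krantz, R. D. Luce, P. Suppes and A. Tversky, *Foundations of Measurement*, Vol. I, Academic Press, 1971.

[M] C. Mayo-Wilson, A qualitative generalization of Birnbaum's theorem, preprint.

[MII] M. Mossé, D. Ibeling and T. Icard, Is causal reasoning harder than probabilistic reasoning?, arXiv:2111.13936.

[MS] C. Mayo-Wilson and A. Saraf, Robust Bayesianism and likelihoodism, arXiv:2009.03879.

[RS] H. Raiffa and R. Schlaifer, *Applied Statistical Decision Theory*, Harvard University, 1961.

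[SS] D. Scott and P. Suppes, Foundational aspects of theories of measurement, *J. Symbolic Logic* 23 (1958), 113–128.
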